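\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Om}{\Omega}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dH}{\,\mathrm{d}\mathcal H^{n-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Monotone structure for dynamical perfect plasticity]{Monotone structure for a simplified model of dynamical perfect plasticity}
\author{Claude}
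\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Babadjian and Mifsud on the well-posedness of anti-plane dynamical perfect plasticity with a relaxed dissipative boundary condition. In the velocity/stress variables, the model is governed by a monotone operator whose resolvent is computed by one projection in a Hilbert space. The measure theoretic flow rule and the relaxed boundary condition are then obtained together, as the interior and boundary parts of a single inequality between measures. No viscous model and no relaxation theorem are needed, and the energy balance follows from an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Anti-plane dynamical perfect plasticity is a wave equation in which the stress is confined to a ball. In a bounded open set $\Om\subset\R^n$, the scalar displacement $u$, the stress $\sigma$ and the plastic strain $p$ formally solve
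\begin{equation}\label{model}
\ddot u-\Div\sigma=f,\qquad \nabla u=\sigma+p,\qquad |\sigma|\le1,\qquad \sigma\cdot\dot p=|\dot p|.
\end{equation}
Regarding \eqref{model} as a constrained Friedrichs' system, Babadjian and Mifsud \cite{BM} were led to the boundary condition $\sigma\cdot\nu+\lambda^{-1}\dot u=0$, where $\lambda>0$. It conflicts with the stress constraint wherever $|\dot u|>\lambda$, and has to be replaced by
\begin{equation}\label{bc}
\sigma\cdot\nu+\psi_\lambda'(\dot u)=0\quad\text{on }\partial\Om\times(0,T),
\end{equation}
where $\psi'_\lambda(s)$ is the point of $[-1,1]$ nearest to $s/\lambda$. Their main theorem \cite[Theorem 5.4]{BM} asserts that the Cauchy problem for \eqref{model}--\eqref{bc} has exactly one solution, with a $BV$ displacement and a measure as plastic strain, and that this solution obeys an energy balance.

The proof in \cite{BM} uses a visco-plastic approximation, as do those of \cite{AL,BMora} for the Dirichlet problem (see \cite{DS} for an approach by space-time minimization). A Kelvin--Voigt/Perzyna model is first solved by time discretization. Weak and then strong convergences are established as the viscosity vanishes. Since traces do not pass to the weak* limit in $BV$, a relaxation theorem is proved for the sum of the bulk and boundary dissipations. It yields one energy inequality, and the flow rule and \eqref{bc} are deduced once the opposite inequality is known. Babadjian and Crismale \cite{BC} extended the theorem to the vectorial model and to Lipschitz domains. They simplified the lower semicontinuity step, but kept the viscous model and the two energy inequalities.

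\medskip

Our purpose is to show that, for \eqref{model}--\eqref{bc}, these steps can be dispensed with. We set $v=\dot u$, and couple the equation of motion with the inequality
\begin{equation}\label{introVI}
\int_\Om\dot\sigma\cdot(\tau-\sigma)\dx+\int_\Om v\Div(\tau-\sigma)\dx+\lambda\int_{\partial\Om}(\sigma\cdot\nu)(\tau\cdot\nu-\sigma\cdot\nu)\dH\ge0,
\end{equation}
for all fields $\tau$ with $|\tau|\le 1$ and $\Div\tau\in L^2(\Om)$. Neither $p$, nor $\psi_\lambda$, nor the trace of $v$ appears here. The proof consists of two observations. First, an implicit time step for this system is a projection onto a closed convex set, so that the system is governed by a maximal monotone operator. Second, the choice $\tau=(1-\varphi)\sigma+\varphi z$, with $z$ a constant vector and $\varphi$ a cut-off function which need not vanish on $\partial\Om$, shows that a certain measure on $\overline\Om$ is non-negative. Its restriction to $\Om$ gives the flow rule, and its restriction to $\partial\Om$ gives \eqref{bc}. This is done at a fixed time, so no limit is ever taken in the plastic strain or in the trace of the velocity.

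Several ingredients have a long history. Variational inequalities for the stress, with the derivative moved from the velocity to the test field, go back to Duvaut and Lions \cite{DL} and Johnson \cite{J}. Their equivalence with a measure theoretic flow rule is studied in \cite{DDM} in the quasi-static case. Monotone operators are a classical tool in plasticity (see \cite{G}), and their description through duality pairings is familiar from the total variation flow \cite{ABCM,GM}. A truncated Robin condition also arises for the $1$-Laplacian \cite{MRS}. Finally, comparison with constant stresses is used in \cite[Section 7]{BM} and \cite[Section 5]{BC} to pass from entropic to variational solutions. What is added here is the encoding of \eqref{bc} by the boundary term of \eqref{introVI}, and the direct existence proof that results from the two observations above. The argument uses the boundedness of the stress, and we make no claim about the unbounded elasticity sets of \cite{BC}.

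In Section~\ref{sec:prelim} we recall Anzellotti's Green formula, which is also used in \cite{BM}. Apart from basic functional analysis and measure theory, it is the only result that we quote without proof. The two observations are proved in Section~\ref{sec:operator}, and the theorem is deduced from them in Section~\ref{sec:main}.

\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{General notation}

Throughout, $\lambda$ and $T$ are positive numbers, $\Om\subset\R^n$ is a bounded open set with Lipschitz boundary and outer unit normal $\nu$, and $B$ is the closed unit ball of $\R^n$. We set
$$\psi_\lambda(s):=\begin{cases} s^2/(2\lambda)&\text{if }|s|\le\lambda,\\ |s|-\lambda/2&\text{if }|s|\ge\lambda.\end{cases}$$
Since $-\psi'_\lambda(s)$ is the projection of $-s/\lambda$ onto $[-1,1]$, we have, for $s\in\R$ and $a\in[-1,1]$,
\begin{equation}\label{proj}
a+\psi'_\lambda(s)=0\quad\Longleftrightarrow\quad(s+\lambda a)(b-a)\ge0\ \text{ for all }b\in[-1,1].
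\end{equation}
Inspection of the cases $|s|\le\lambda$ and $|s|\ge\lambda$ also gives
\begin{equation}\label{fenchel}
s\,\psi'_\lambda(s)=\psi_\lambda(s)+\frac\lambda2\,\psi'_\lambda(s)^2.
\end{equation}

\subsection{Functional spaces}

The norm of $L^r(\Om)$ is written $\|\cdot\|_r$, and $\MM(\Om;\R^n)$ is the space of bounded $\R^n$-valued Radon measures, normed by the total variation. A function of $BV(\Om)$ and its trace in $L^1(\partial\Om)$ are denoted by the same letter. Stresses will be taken in
$$X:=\{\tau\in L^\infty(\Om;\R^n):\Div\tau\in L^2(\Om)\},\qquad \KK:=\{\tau\in X:\|\tau\|_\infty\le1\}.$$

If $p\in\mathcal C^{0,1}([0,T];\MM(\Om;\R^n))$, then $\dot p(t)$ stands, as in \cite{BM}, for the weak* limit of the difference quotients at $t$. Testing against a countable dense subset of $\mathcal C_0(\Om;\R^n)$ shows that this limit exists for a.e.\ $t$, and that $t\mapsto|\dot p(t)|(\Om)$ is bounded and measurable. Suppose further that $Du(t)=\sigma(t)+p(t)$ for all $t$, where $u$ and $\sigma$ are Lipschitz in time with values in $L^2$. Taking the distributional limit of difference quotients, we find that
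\begin{equation}\label{rates}
\dot u(t)\in BV(\Om)\quad\text{and}\quad D\dot u(t)=\dot\sigma(t)+\dot p(t)\qquad\text{for a.e.\ }t\in[0,T].
\end{equation}

\subsection{Generalized stress/strain duality}

Let $v\in BV(\Om)\cap L^2(\Om)$, $e\in L^2(\Om;\R^n)$ and $q:=Dv-e$. For $\tau\in X$, the distribution $[\tau\cdot q]$ is defined by
\begin{equation}\label{pairing}
\langle[\tau\cdot q],\zeta\rangle:=-\int_\Om v\Div(\zeta\tau)\dx-\int_\Om e\cdot(\zeta\tau)\dx,\qquad\zeta\in\mathcal C_c^\infty(\Om).
\end{equation}
This is the pairing of \cite[Section 2.3]{BM}. The next statement is contained in \cite[Theorems 1.2, 1.5 and 1.9]{A} when $e=0$. The general case follows by subtracting the integrable function $\tau\cdot e$.

\begin{proposition}[Anzellotti]\label{prop:green}
There is a linear map $\tau\mapsto\tau\cdot\nu$ from $X$ to $L^\infty(\partial\Om)$, which is the usual normal component on $\mathcal C^1(\overline\Om;\R^n)$, and satisfies $\|\tau\cdot\nu\|_{L^\infty(\partial\Om)}\le\|\tau\|_\infty$. For $v$, $e$, $q$ and $\tau$ as above, $[\tau\cdot q]$ is a bounded measure in $\Om$, and
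\begin{equation}\label{green}
[\tau\cdot q](\Om)+\int_\Om e\cdot\tau\dx+\int_\Om v\Div\tau\dx=\int_{\partial\Om}v\,(\tau\cdot\nu)\dH.
\end{equation}
\end{proposition}

When $v=w$ is smooth and $e=\nabla w$, the pairing vanishes, and \eqref{green} becomes the usual characterization of the normal trace,
\begin{equation}\label{trace}
\int_{\partial\Om}w\,(\tau\cdot\nu)\dH=\int_\Om\Div(w\tau)\dx\qquad\text{for all }w\in\mathcal C^\infty_c(\R^n).
\end{equation}
We shall use the following well-known rules.

\begin{lemma}\label{lem:rules}
Let $q=Dv-e$ be as above, $\tau\in X$, $z\in\R^n$ and $\varphi\in\mathcal C_c^\infty(\R^n)$. Then
\begin{enumerate}
\item[(a)] $[z\cdot q]=z\cdot q$ and $|[\tau\cdot q]|\le\|\tau\|_\infty|q|$;
\item[(b)] $[(\varphi\tau)\cdot q]=\varphi[\tau\cdot q]$ and $(\varphi\tau)\cdot\nu=\varphi\,(\tau\cdot\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is smooth near the support of $\zeta$, then \eqref{pairing} equals $\int_\Om\zeta\tau\cdot\mathrm{d}q$. This applies to constants, and to the mollifications of any $\tau\in X$. The latter are bounded by $\|\tau\|_\infty$ and converge in $L^2_{\rm loc}(\Om)$ together with their divergences. Hence $|\langle[\tau\cdot q],\zeta\rangle|\le\|\tau\|_\infty\int_\Om|\zeta|\dd|q|$, which proves (a). Item (b) holds because the right-hand sides of \eqref{pairing} and \eqref{trace} only involve the products $\zeta\tau$ and $w\tau$.
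\end{proof}

\subsection{Monotone evolution equations}

A set-valued operator $\A$ on a real Hilbert space $H$ is \emph{monotone} if $\langle Z_1-Z_2,U_1-U_2\rangle\ge0$ whenever $Z_i\in\A U_i$. The next lemma is a classical result of K\=omura \cite{Ko} and Kato \cite{Ka} (see \cite[Chapter III]{Br}). We include its standard proof, so that the whole construction of the solution appears in this note.

\begin{lemma}\label{lem:evolution}
Let $\A$ be monotone and such that $I+h\A$ is onto for every $h>0$. If $\A U_0\ne\emptyset$ and $F\in W^{1,1}([0,T];H)$, there is exactly one $U\in W^{1,\infty}([0,T];H)$ such that
\begin{equation}\label{inclusion}
U(0)=U_0,\qquad F(t)-\dot U(t)\in\A U(t)\quad\text{for a.e.\ }t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
By monotonicity, the distance between two solutions is non-increasing, whence uniqueness. For the same reason, $J_h:=(I+h\A)^{-1}$ is a single-valued $1$-Lipschitz map on $H$. Thus $\A_h:=(I-J_h)/h$ is Lipschitz and monotone, and $\A_hW\in\A(J_hW)$ for all $W\in H$. Fix $Z_0\in\A U_0$, and let $U_h\in\mathcal C^1([0,T];H)$ solve the ordinary differential equation
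$$\dot U_h+\A_hU_h=F,\qquad U_h(0)=U_0+hZ_0.$$
Note that $\dot U_h(0)=F(0)-Z_0$. For $0<s<T$, the function $y(t):=\|U_h(t+s)-U_h(t)\|$ satisfies $\frac12(y^2)'\le\|F(\cdot+s)-F\|\,y$ on $[0,T-s]$, so that $y(t)\le y(0)+s\|\dot F\|_{L^1(0,T;H)}$. Dividing by $s$ and letting $s\to0$ gives
$$\sup_{[0,T]}\|\dot U_h\|\le\|F(0)-Z_0\|+\|\dot F\|_{L^1(0,T;H)}.$$
Therefore $Z_h:=\A_hU_h=F-\dot U_h$ is bounded by a constant $M$ independent of $h$. Since $Z_h\in\A(U_h-hZ_h)$, monotonicity yields, for $h,k>0$,
$$\frac12\frac{\mathrm d}{\mathrm dt}\|U_h-U_k\|^2=-\langle Z_h-Z_k,U_h-U_k\rangle\le-\langle Z_h-Z_k,hZ_h-kZ_k\rangle\le2M^2(h+k).$$
Hence, as $h\to0$, $U_h$ converges uniformly to some $U\in W^{1,\infty}([0,T];H)$ with $U(0)=U_0$, and $Z_h$ converges weakly in $L^2(0,T;H)$ to $Z:=F-\dot U$. Let $W:=J_1(U+Z)\in L^2(0,T;H)$. Then $U+Z-W\in\A W$ a.e., so that
$$0\le\int_0^T\langle Z_h-(U+Z-W),U_h-hZ_h-W\rangle\dt\longrightarrow-\int_0^T\|U-W\|^2\dt.$$
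It follows that $W=U$, that is, $Z\in\A U$ a.e.\ in $[0,T]$.
\end{proof}

\section{Monotone formulation of the model}\label{sec:operator}

\subsection{The velocity/stress operator}

From now on, $H:=L^2(\Om)\times L^2(\Om;\R^n)$. Time plays no role in this section. The letters $v$, $e$ and $q$ will later stand for $\dot u(t)$, $\dot\sigma(t)$ and $\dot p(t)$.

\begin{definition}\label{def:A}
Let $(v,\sigma)\in H$. If $\sigma\notin\KK$, we set $\A(v,\sigma):=\emptyset$. If $\sigma\in\KK$, then $\A(v,\sigma)$ is the set of all pairs $(-\Div\sigma,-e)$, where $e\in L^2(\Om;\R^n)$ satisfies
\begin{equation}\label{VI}
\int_\Om e\cdot(\tau-\sigma)\dx+\int_\Om v\Div(\tau-\sigma)\dx+\lambda\int_{\partial\Om}(\sigma\cdot\nu)(\tau\cdot\nu-\sigma\cdot\nu)\dH\ge0
\end{equation}
for every $\tau\in\KK$.
\end{definition}

\begin{proposition}\label{prop:maximal}
The operator $\A$ is monotone, and $I+h\A$ is onto for every $h>0$.
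\end{proposition}

\begin{proof}
Let $Z_i=(-\Div\sigma_i,-e_i)\in\A U_i$, where $U_i=(v_i,\sigma_i)$ and $i=1,2$. We test the inequality \eqref{VI} of each stress with the other one, and add. This gives
$$\langle Z_1-Z_2,U_1-U_2\rangle\ge\lambda\int_{\partial\Om}|\sigma_1\cdot\nu-\sigma_2\cdot\nu|^2\dH\ge0.$$

Next, let $(w,\eta)\in H$ and $h>0$. The set
$$\big\{(-h\Div\tau,\ \tau,\ \sqrt{h\lambda}\,\tau\cdot\nu):\tau\in\KK\big\}\subset H\times L^2(\partial\Om)$$
is nonempty and convex. It is closed, because the bound $|\tau|\le1$, the distributional divergence and the identity \eqref{trace} are all preserved under $L^2$ limits. Let $\sigma\in\KK$ correspond to the projection of $(w,\eta,0)$ onto this set. Then, for all $\tau\in\KK$,
\begin{multline*}
h\int_\Om(w+h\Div\sigma)\Div(\tau-\sigma)\dx+\int_\Om(\sigma-\eta)\cdot(\tau-\sigma)\dx\\
+h\lambda\int_{\partial\Om}(\sigma\cdot\nu)(\tau\cdot\nu-\sigma\cdot\nu)\dH\ge0.
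\end{multline*}
After division by $h$, this is \eqref{VI} with $v:=w+h\Div\sigma$ and $e:=(\sigma-\eta)/h$. Hence $(w,\eta)=(v,\sigma)+h(-\Div\sigma,-e)$ belongs to $(I+h\A)(v,\sigma)$.
\end{proof}

\subsection{Flow rule and boundary condition}

The following equivalence is the heart of the proof.

\begin{proposition}\label{prop:local}
Let $v\in L^2(\Om)$, $e\in L^2(\Om;\R^n)$ and $\sigma\in\KK$, and consider the distribution $q:=Dv-e$. Then \eqref{VI} holds for all $\tau\in\KK$ if and only if
\begin{equation}\label{strong}
\begin{cases}
v\in BV(\Om),\\
[\sigma\cdot q]=|q|&\text{as measures in }\Om,\\
\sigma\cdot\nu+\psi'_\lambda(v)=0&\HH^{n-1}\text{-a.e.\ on }\partial\Om.
\end{cases}
\end{equation}
In that case,
\begin{equation}\label{mass}
|q|(\Om)\le\|e\|_2\|\sigma\|_2+\|v\|_2\|\Div\sigma\|_2.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Bounded variation.} If \eqref{VI} holds, then for every $\tau\in\mathcal C_c^\infty(\Om;B)$,
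$$\langle q,\tau\rangle=-\int_\Om(e\cdot\tau+v\Div\tau)\dx\le-\int_\Om(e\cdot\sigma+v\Div\sigma)\dx-\lambda\int_{\partial\Om}|\sigma\cdot\nu|^2\dH.$$
Thus $q$ is a bounded measure satisfying \eqref{mass}, and $v\in BV(\Om)$. We may therefore assume that $v\in BV(\Om)$ in both implications. By Green's formula \eqref{green} applied to $\tau-\sigma$, inequality \eqref{VI} is then the same as
\begin{equation}\label{VI2}
[(\sigma-\tau)\cdot q](\Om)+\int_{\partial\Om}(v+\lambda\,\sigma\cdot\nu)(\tau\cdot\nu-\sigma\cdot\nu)\dH\ge0.
\end{equation}

\medskip

\noindent\textbf{Step 2: Sufficiency.} Assume \eqref{strong}, and let $\tau\in\KK$. The first term of \eqref{VI2} equals $|q|(\Om)-[\tau\cdot q](\Om)$, which is non-negative by Lemma~\ref{lem:rules}(a). The second one is non-negative by \eqref{proj}, since $|\tau\cdot\nu|\le1$.

\medskip

\noindent\textbf{Step 3: Necessity.} Assume \eqref{VI2} for all $\tau\in\KK$. Given $z\in B$ and $\varphi\in\mathcal C^\infty_c(\R^n;[0,1])$, the field $\tau:=\sigma+\varphi(z-\sigma)$ belongs to $\KK$. By Lemma~\ref{lem:rules}, this choice gives
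$$\int_\Om\varphi\dd\big([\sigma\cdot q]-z\cdot q\big)+\int_{\partial\Om}\varphi\,(v+\lambda\,\sigma\cdot\nu)(z\cdot\nu-\sigma\cdot\nu)\dH\ge0.$$
The left-hand side is the integral of $\varphi$ against a bounded measure on $\R^n$. As $\varphi$ is arbitrary, this measure is non-negative, and so are its restrictions to the disjoint sets $\Om$ and $\partial\Om$. Write $q=\xi|q|$ with $|\xi|=1$ and, by Lemma~\ref{lem:rules}(a), $[\sigma\cdot q]=\theta|q|$ with $|\theta|\le1$. We have shown that
\begin{align*}
\theta-z\cdot\xi&\ge0\qquad|q|\text{-a.e.\ in }\Om,\\
(v+\lambda\,\sigma\cdot\nu)(z\cdot\nu-\sigma\cdot\nu)&\ge0\qquad\HH^{n-1}\text{-a.e.\ on }\partial\Om.
\end{align*}
Both expressions are continuous in $z$. Using a countable dense subset of $B$, we can thus take the exceptional sets independent of $z\in B$. At a point $x$ outside these sets, the choice $z=\xi(x)$ in the first inequality gives $\theta(x)=1$. The choices $z=b\,\nu(x)$, $b\in[-1,1]$, in the second one give the boundary condition, by \eqref{proj}.
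\end{proof}

\section{The dynamic elasto-plastic model}\label{sec:main}

\noindent We can now prove the well-posedness theorem. It is \cite[Theorem 5.4]{BM}, where it is assumed in addition that $\partial\Om$ is of class $\mathcal C^1$, that $v_0\in H^2(\Om)$, and that $f\in H^1([0,T];L^2(\Om))$.

\begin{theorem}\label{thm:main}
Assume that $\Om\subset\R^n$ is bounded, open and Lipschitz, and that $\lambda>0$. Let $f\in W^{1,1}([0,T];L^2(\Om))$, $u_0,v_0\in H^1(\Om)$, $\sigma_0\in\KK$ and $p_0\in L^2(\Om;\R^n)$ satisfy
$$\nabla u_0=\sigma_0+p_0\ \text{ a.e.\ in }\Om,\qquad\sigma_0\cdot\nu+\lambda^{-1}v_0=0\quad\HH^{n-1}\text{-a.e.\ on }\partial\Om.$$
Then exactly one triple $(u,\sigma,p)$ in the class
$$\begin{cases}
u\in W^{2,\infty}([0,T];L^2(\Om))\cap\mathcal C^{0,1}([0,T];BV(\Om)),\\
\sigma\in W^{1,\infty}([0,T];L^2(\Om;\R^n)),\\
p\in\mathcal C^{0,1}([0,T];\MM(\Om;\R^n))
\end{cases}$$
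meets the requirements below.
\begin{enumerate}
\item Initial conditions: $(u,\dot u,\sigma,p)(0)=(u_0,v_0,\sigma_0,p_0)$.
\item Additive decomposition: $Du(t)=\sigma(t)+p(t)$ for all $t\in[0,T]$.
\item Equation of motion: $\ddot u-\Div\sigma=f$ in $L^2(0,T;L^2(\Om))$.
\item Relaxed boundary condition: $\sigma\cdot\nu+\psi'_\lambda(\dot u)=0$ in $L^2(0,T;L^2(\partial\Om))$.
\item Stress constraint: $|\sigma(t)|\le1$ a.e.\ in $\Om$, for all $t\in[0,T]$.
\item Flow rule: $|\dot p(t)|=[\sigma(t)\cdot\dot p(t)]$ as measures in $\Om$, for a.e.\ $t\in[0,T]$.
\end{enumerate}
Moreover, this triple satisfies, for every $t\in[0,T]$, the energy balance
\begin{multline}\label{energy}
\frac12\|\dot u(t)\|_2^2+\frac12\|\sigma(t)\|_2^2+\int_0^t|\dot p(s)|(\Om)\ds+\int_0^t\!\int_{\partial\Om}\Big(\frac\lambda2|\sigma\cdot\nu|^2+\psi_\lambda(\dot u)\Big)\dH\ds\\
=\frac12\|v_0\|_2^2+\frac12\|\sigma_0\|_2^2+\int_0^t\!\int_\Om f\dot u\dx\ds.
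\end{multline}
\end{theorem}

The trace of $\dot u(t)$ in (4) and the pairing in (6) are meaningful by \eqref{rates}. To prove the theorem, we show that (1)--(6) amount to the Cauchy problem \eqref{inclusion} for the operator of Definition~\ref{def:A}, with
$$U=(\dot u,\sigma),\qquad U_0:=(v_0,\sigma_0),\qquad F:=(f,0).$$

\subsection{Existence}

On $\partial\Om$ we have $|v_0|=\lambda|\sigma_0\cdot\nu|\le\lambda$, so that $\psi'_\lambda(v_0)=v_0/\lambda=-\sigma_0\cdot\nu$. Hence \eqref{strong} holds for $(v,e,\sigma)=(v_0,\nabla v_0,\sigma_0)$, with $q=0$, and Proposition~\ref{prop:local} shows that $\A U_0\ne\emptyset$. By Proposition~\ref{prop:maximal} and Lemma~\ref{lem:evolution}, problem \eqref{inclusion} has a solution $U=(v,\sigma)\in W^{1,\infty}([0,T];H)$. We define
$$u(t):=u_0+\int_0^tv(s)\ds,\qquad p(t):=Du(t)-\sigma(t)\in\mathcal D'(\Om;\R^n).$$
Then $u\in W^{2,\infty}([0,T];L^2(\Om))$, and (1) and (2) hold.

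For a.e.\ $t$, the inclusion \eqref{inclusion} means that $\sigma(t)\in\KK$, that $\dot v(t)-\Div\sigma(t)=f(t)$, and that \eqref{VI} holds with $e=\dot\sigma(t)$. This gives (3), with $\Div\sigma\in L^\infty(0,T;L^2(\Om))$. It also gives (5) for a.e.\ $t$, and hence for all $t$ by continuity in $L^2$.

By \eqref{mass}, there is a constant $C$ such that, for a.e.\ $t$, $q(t):=Dv(t)-\dot\sigma(t)$ is a measure with $|q(t)|(\Om)\le C$. For $0\le t_1\le t_2\le T$ and $\tau\in\mathcal C^\infty_c(\Om;B)$, we thus have
$$\langle p(t_2)-p(t_1),\tau\rangle=-\int_{t_1}^{t_2}\!\int_\Om(v\Div\tau+\dot\sigma\cdot\tau)\dx\dt=\int_{t_1}^{t_2}\langle q(t),\tau\rangle\dt\le C(t_2-t_1).$$
Since $p(0)=p_0$ is a bounded measure, $p\in\mathcal C^{0,1}([0,T];\MM(\Om;\R^n))$. Then $u\in\mathcal C^{0,1}([0,T];BV(\Om))$ by (2), and $\dot p(t)=q(t)$ for a.e.\ $t$ by \eqref{rates}.

Now \eqref{strong} is precisely the flow rule (6), together with the boundary condition at a.e.\ time. The map $t\mapsto\sigma(t)\cdot\nu\in L^2(\partial\Om)$ is bounded, and it is weakly measurable by \eqref{trace}, hence measurable because $L^2(\partial\Om)$ is separable. The boundary condition therefore holds in the sense of (4).

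\subsection{Energy balance}

For a.e.\ $t$, we apply Green's formula \eqref{green} with $\tau=\sigma(t)$, $v=\dot u(t)$ and $e=\dot\sigma(t)$. Using (3), (4), (6), and then \eqref{fenchel}, we get
\begin{align*}
|\dot p|(\Om)+\int_\Om\dot\sigma\cdot\sigma\dx+\int_\Om\dot u\,(\ddot u-f)\dx&=-\int_{\partial\Om}\dot u\,\psi'_\lambda(\dot u)\dH\\
&=-\frac\lambda2\int_{\partial\Om}|\sigma\cdot\nu|^2\dH-\int_{\partial\Om}\psi_\lambda(\dot u)\dH.
\end{align*}
The left-hand side and $\int_{\partial\Om}|\sigma\cdot\nu|^2\dH$ are bounded measurable functions of $t$, so the last integral is one as well. Integration in time gives \eqref{energy}.

\subsection{Uniqueness}

Let $(u,\sigma,p)$ be any triple in the stated class which satisfies (1)--(6). For a.e.\ $t$, we have $\sigma(t)\in\KK$ by (3) and (5). By \eqref{rates}, (4) and (6), conditions \eqref{strong} hold with $v=\dot u(t)$, $e=\dot\sigma(t)$ and $q=\dot p(t)$. Proposition~\ref{prop:local}, together with (1) and (3), then shows that $(\dot u,\sigma)$ solves \eqref{inclusion}. This pair is therefore unique, by Lemma~\ref{lem:evolution}. It determines $u$ through (1), and $p$ through (2). The proof of Theorem~\ref{thm:main} is complete. \qed

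\begin{remark}
The Kato inequality, on which the short time regularity result of \cite{BM} is based, is derived there from the viscous model. It can also be read off from \eqref{VI}. Let $(u_i,\sigma_i,p_i)$, $i=1,2$, be solutions with sources $f_i$, and set $w:=\dot u_1-\dot u_2$ and $\eta:=\sigma_1-\sigma_2$. For $\varphi\in\mathcal C_c^\infty(\R^n;[0,1])$, we test the two inequalities \eqref{VI} with $\sigma_1-\varphi\eta$ and $\sigma_2+\varphi\eta$, respectively. Adding them and using (3), we obtain for a.e.\ $t$
$$\int_\Om\varphi\,(w\dot w+\eta\cdot\dot\eta)\dx+\int_\Om w\,\eta\cdot\nabla\varphi\dx+\lambda\int_{\partial\Om}\varphi\,|\eta\cdot\nu|^2\dH\le\int_\Om\varphi\,(f_1-f_2)\,w\dx.$$
By homogeneity and mollification, this extends to all non-negative Lipschitz functions $\varphi$. Letting $\varphi$ depend on $t$ and integrating by parts in time gives the Kato inequality of \cite{BM}.
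\end{remark}

\end{document}
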